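\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\proofbegin}{\noindent{\it Proof.\,\,}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[NLS with a sine-wave as Dirichlet datum]{\sc NLS on the Half-Line with a Sine-Wave as Dirichlet Datum: A Short Proof of Asymptotic Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
When the nonlinear Schr\"odinger equation on the half-line is started from rest and driven by the Dirichlet datum $\epsilon\sin t$, its Neumann value becomes periodic for large $t$, up to and including order $\epsilon^3$. This is a theorem of Lenells and Fokas. We give a short, self-contained proof. We first write the cubic term of the Neumann value as one triple Laplace integral. We then obtain its large $t$ behavior by translating the kernel slightly and collecting eight residues. The argument gives all the constants in closed form and improves the error term from $O(t^{-1/16})$ to $O(t^{-1/2}(\log t)^{7/2})$.
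\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A basic question about the nonlinear Schr\"odinger (NLS) equation
\begin{align}\label{nls}
 iq_t + q_{xx} - 2\lambda |q|^2 q = 0, \qquad x > 0, \quad t > 0, \quad \lambda = \pm 1,
\end{align}
is whether a periodic Dirichlet datum $g_0(t) = q(0,t)$ produces a Neumann value $g_1(t) = q_x(0,t)$ which is periodic in the limit $t \to \infty$. The question matters because the Riemann-Hilbert problem of the unified method involves both boundary values, although only one of them is prescribed, see \cite{FL2012}.

Lenells and Fokas \cite[Theorem 3.2]{LF2012} answered it affirmatively to third order in $\epsilon$ for zero initial data and $g_0(t) = \epsilon\sin t$. Their starting point is a formula of \cite{FL2012}, derived from the global relation, which expresses the cubic term of $g_1$ as a sum of seven integrals. Five of these grow linearly in $t$. The integrals are reduced to Fresnel integrals and Abel transforms and expanded in a chain of eleven lemmas, after which the growing terms cancel.

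The same authors later found an algebraic recursion for the Fourier coefficients of the limit \cite{FL2014, LF2015}. This is far quicker, but it takes the convergence of $g_1$ to a periodic function as a hypothesis, so it does not reprove the theorem. For the linearized equation, convergence is proved by contour deformation in \cite[Section 2]{LF2015}; see \cite{MMH2023} for other linear equations.

\subsection{A proof by residues}
Here we prove the theorem of \cite{LF2012} directly from (\ref{nls}), without producing any growing terms. The Laplace transform in $t$ represents the cubic term as a triple integral with an algebraic kernel $1/\Delta$. The expected limit is the sum of the residues at the poles of the transform of $\sin t$, but the kernel is not analytic across the imaginary axes, so the contours cannot be moved past these poles. We therefore translate the kernel by $\eta = 2t^{-1}\log t$. After the translation the contours can be moved, and an elementary lower bound for $|\Delta|$ shows that the translation changes the integral very little.

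The tools are classical. Multiple Laplace integrals of this kind are the standard description of the terms of a Volterra series \cite{R1981}. The translation plays the role of a small damping, as in the passage from limiting absorption to limiting amplitude \cite{E1969}; for eventual periodicity under a fixed damping, see \cite{BSZ2003}. What we add is the lower bound of lemma \ref{Deltalemma} and its use in lemma \ref{limitlemma}. No result of the papers mentioned above is needed in the proof.

\subsection{Organization of the paper}
The integral representation is derived in section \ref{repsec}. The theorem is stated and proved in section \ref{sinesec}. Appendix \ref{existenceapp} recalls why the perturbative solution exists and has a Laplace transform.

\section{The Neumann value as a Laplace integral}\label{repsec}
Substituting $q = \epsilon q_1 + \epsilon^2 q_2 + \epsilon^3 q_3 + \cdots$ into (\ref{nls}), with $q(x,0) = 0$ and $q(0,t) = \epsilon \sin t + O(\epsilon^4)$, gives
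\begin{subequations}\label{hierarchy}
\begin{align}
& iq_{1t} + q_{1xx} = 0, && q_1(0,t) = \sin t, && q_1(x,0) = 0, \label{hierarchya}\\
& iq_{2t} + q_{2xx} = 0, && q_2(0,t) = 0, && q_2(x,0) = 0, \label{hierarchyb}\\
& iq_{3t} + q_{3xx} = 2\lambda |q_1|^2 q_1, && q_3(0,t) = 0, && q_3(x,0) = 0. \label{hierarchyc}
\end{align}
\end{subequations}
These problems have unique solutions in the class
\begin{align}\label{class}
 C\bigl([0,\infty); H^2(0,\infty)\bigr) \cap C^1\bigl([0,\infty); L^2(0,\infty)\bigr),
\end{align}
whose norms grow at most polynomially in $t$ (see appendix \ref{existenceapp}). They are the first three terms of the {\it perturbative solution}, and we write $g_{1j}(t) = q_{jx}(0,t)$. By uniqueness, $q_2 = 0$.

The following notation is used throughout:
\begin{itemize}
\item $\hat{f}(p) = \int_0^\infty e^{-pt} f(t)\,dt$ is the Laplace transform in $t$.

\item $k(p) = e^{i\pi/4}\sqrt{p}$, with the principal branch of the root. Thus $k(p)^2 = ip$, and $k$ maps the right half-plane onto the first quadrant.

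\item For $\bp = (p_1,p_2,p_3)$ with $\re p_j \geq 0$, we set $P = p_1 + p_2 + p_3$ and
$$\Delta(\bp) = k(p_1) + k(p_2) + ik(p_3) + k(P).$$

\item For $t > 0$ and real $\sigma \neq 0$, $\mu_\sigma$ is the finite complex measure
$$d\mu_\sigma(p) = \frac{e^{pt}}{1+p^2}\,\frac{dp}{2\pi i}$$
on the upward oriented line $\re p = \sigma$. The residues of its density at $\pm i$ define the measure
$$\nu = \frac{1}{2i}\bigl(e^{it}\delta_{i} - e^{-it}\delta_{-i}\bigr).$$

\item For a measure $\mu$, we write $\|\mu\|$ for its total variation and $\mu^3$ for $\mu\otimes\mu\otimes\mu$.
\end{itemize}

\begin{lemma}\label{Deltalemma}
If $\re p_j \geq 0$ for $j = 1,2,3$, then $|\Delta(\bp)| \geq \sqrt{|P|/5}$.
\end{lemma}
\proofbegin
Write $k(p_j) = a_j + ib_j$ and $k(P) = a + ib$. All eight real numbers are nonnegative, and
$$\re\Delta = a_1 + a_2 - b_3 + a, \qquad \im\Delta = b_1 + b_2 + a_3 + b.$$
The real part of the identity $k(P)^2 = \sum_j k(p_j)^2$ gives $b_3^2 \leq a_1^2 + a_2^2 + a_3^2 + b^2$, so that $b_3 \leq a_1 + a_2 + a_3 + b$. Hence $a \leq \re\Delta + \im\Delta$. Since also $b \leq \im\Delta$, we find
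$$\sqrt{|P|} \leq a + b \leq \re\Delta + 2\im\Delta \leq \sqrt{5}\,|\Delta|.$$
\proofend

\begin{proposition}\label{repprop}
For all $t > 0$ and $\sigma > 0$,
\begin{align}\label{rep}
 g_{11}(t) = \int ik(p)\,d\mu_\sigma(p), \qquad
 \lambda g_{13}(t) = -2i\int \frac{d\mu_\sigma^3(\bp)}{\Delta(\bp)}.
\end{align}
\end{proposition}
\proofbegin
For $\re p > 0$, problem (\ref{hierarchya}) transforms into $\hat{q}_{1xx} + k(p)^2\hat{q}_1 = 0$ with $\hat{q}_1(0,p) = 1/(1+p^2)$. Since $\hat{q}_1(\cdot,p) \in H^2$,
\begin{align}\label{q1hat}
 \hat{q}_1(x,p) = \frac{e^{ik(p)x}}{1+p^2}, \qquad
 \hat{\bar{q}}_1(x,p) = \overline{\hat{q}_1(x,\bar{p})} = \frac{e^{-k(p)x}}{1+p^2}.
\end{align}
In particular $\hat{g}_{11}(p) = ik(p)/(1+p^2)$. This is integrable on the line $\re p = \sigma$, and Laplace inversion gives the first formula in (\ref{rep}).

Let $F = 2\lambda q_1^2\bar{q}_1$ and $\re P = 3\sigma$. Problem (\ref{hierarchyc}) transforms into $\hat{q}_{3xx} + k(P)^2\hat{q}_3 = \hat{F}$ with $\hat{q}_3(0,P) = 0$. Multiplying by $e^{ik(P)x}$ and integrating by parts twice, we obtain
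\begin{align}\label{g13hat}
 \hat{g}_{13}(P) = -\int_0^\infty e^{ik(P)x}\hat{F}(x,P)\,dx.
\end{align}
The transforms (\ref{q1hat}) are integrable on $\re p = \sigma$, so the transform of the product $F$ is the convolution
$$\hat{F}(x,P) = \frac{2\lambda}{(2\pi i)^2}\iint \frac{e^{i(k(p_1) + k(p_2) + ik(p_3))x}}{\prod_{j}(1+p_j^2)}\,dp_1dp_2,$$
where $\re p_1 = \re p_2 = \sigma$ and $p_3 = P - p_1 - p_2$. We insert this into (\ref{g13hat}). Since $\im\Delta \geq \im k(P) > 0$, Fubini's theorem applies, and $\int_0^\infty e^{i\Delta x}dx = i/\Delta$ yields
$$\hat{g}_{13}(P) = -\frac{2i\lambda}{(2\pi i)^2}\iint \frac{dp_1dp_2}{\Delta(\bp)\prod_{j}(1+p_j^2)}.$$
By lemma \ref{Deltalemma}, $1/\Delta$ is bounded when $\re P = 3\sigma$. The integrand is therefore absolutely integrable in $(p_1,p_2,P)$. Laplace inversion, followed by the change of variable from $P$ to $p_3$, gives the second formula in (\ref{rep}).
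\proofend

\section{The large $t$ limit}\label{sinesec}

\begin{theorem}\label{mainth}
Let $q = \epsilon q_1 + \epsilon^2 q_2 + \cdots$ be the perturbative solution of (\ref{nls}) with $q(x,0) = 0$ and $q(0,t) = \epsilon\sin t + O(\epsilon^4)$, and let
$$q_x(0,t) = \epsilon g_{11}(t) + \epsilon^2 g_{12}(t) + \epsilon^3 g_{13}(t) + O(\epsilon^4).$$
Then $g_{12}$ vanishes identically and, as $t \to \infty$,
\begin{subequations}\label{main}
\begin{align}\label{maina}
& g_{11}(t) = -\frac{e^{-i\pi/4}}{\sqrt{2}}(\cos t + \sin t) + O(t^{-3/2}),
 \\ \label{mainb}
& \lambda g_{13}(t) = c_1\cos t + c_2\sin t + c_3(\cos 3t - \sin 3t) + O\bigl(t^{-1/2}(\log t)^{7/2}\bigr),
\end{align}
\end{subequations}
where
\begin{align}\label{constants}
 c_1 = \frac{4+3i}{16}, \qquad c_2 = -\frac{7+4i}{16}, \qquad c_3 = \frac{(1-\sqrt{3})(\sqrt{3}+i)}{16}.
\end{align}
In particular, the Neumann value is asymptotically periodic to third order:
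\begin{align}\label{differences}
\begin{aligned}
& g_{11}(t+2\pi) - g_{11}(t) = O(t^{-3/2}),\\
& g_{13}(t+2\pi) - g_{13}(t) = O\bigl(t^{-1/2}(\log t)^{7/2}\bigr).
\end{aligned}
\end{align}
\end{theorem}

\begin{remark}\upshape
In \cite{LF2012} the third-order error is $O(t^{-1/16})$, and $c_1$, $c_2$ are expressed through twelve unevaluated constants which arise in the course of that proof. The coefficients in (\ref{mainb}) are uniquely determined by $g_{13}$, so (\ref{constants}) supplies their values. These agree with the coefficients computed in \cite{FL2014, LF2015} under the hypothesis of convergence.
\end{remark}

\noindent{\it Proof of theorem \ref{mainth}.\,\,}
We have already seen that $q_2 = 0$, and (\ref{differences}) follows from (\ref{main}).

In the first formula of (\ref{rep}) the integrand is $O(|p|^{-3/2})$ for $\re p \leq \sigma$, so the contour can be folded onto the cut $(-\infty,0]$. Since $k(i) = i$ and $k(-i) = 1$, the two poles and the cut give
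$$g_{11}(t) = \frac{ie^{it} - e^{-it}}{2} + \frac{e^{-i\pi/4}}{\pi}\int_0^\infty \frac{\sqrt{r}\,e^{-rt}}{1+r^2}\,dr.$$
The last integral is at most $\Gamma(3/2)t^{-3/2}$, which proves (\ref{maina}).

For the proof of (\ref{mainb}) we take $t$ large and choose the contour $\mu = \mu_{1/t}$ in (\ref{rep}). We denote absolute constants by $C$. For $p = \sigma + iy$ we have $|1+p^2| \geq (1+|y|)\,\bigl|\sigma + i(|y|-1)\bigr|$, and hence
\begin{align}\label{mass}
 \|\mu_\sigma\| \leq Ce^{\sigma t}\log\frac{1}{|\sigma|}, \qquad 0 < |\sigma| \leq \frac12.
\end{align}
In particular, $\|\mu\| \leq C\log t$. The first of the two lemmas below shows that $\mu^3$ has little mass near the singularity $P = 0$.

\begin{lemma}\label{masslemma}
For large $t$,
$$\int \frac{d|\mu|^3(\bp)}{|P|} \leq C(\log t)^3.$$
\end{lemma}
\proofbegin
The region $|P| \geq 1/2$ contributes at most $2\|\mu\|^3$. If $|P| < 1/2$, then some $p_j$ is at distance at least $1/6$ from both $i$ and $-i$, because otherwise $P$ would be within $1/2$ of an odd multiple of $i$. At such a point $p_j$ the density of $|\mu|$ is bounded by $C$. Integrating first with respect to this variable, we see that the region $|P| < 1/2$ contributes at most
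$$3C\|\mu\|^2\int_{-1/2}^{1/2}\frac{dy}{|3/t + iy|} = O\bigl((\log t)^3\bigr).$$
\proofend

\begin{lemma}\label{limitlemma}
As $t \to \infty$,
$$\int\frac{d\mu^3}{\Delta} = \int\frac{d\nu^3}{\Delta} + O\bigl(t^{-1/2}(\log t)^{7/2}\bigr).$$
\end{lemma}
\proofbegin
Let $\eta = 2t^{-1}\log t$ and $\Delta_\eta(\bp) = \Delta(p_1+\eta, p_2+\eta, p_3+\eta)$.

We first compare $\Delta_\eta$ with $\Delta$. Two points $z, w$ of the closed first quadrant satisfy $|z-w|^2 \leq |z-w||z+w| = |z^2 - w^2|$. Hence $|k(p+\eta) - k(p)| \leq \sqrt{\eta}$ for $\re p \geq 0$, and $|\Delta_\eta - \Delta| \leq (3+\sqrt{3})\sqrt{\eta}$ for $\re p_j \geq 0$. Since $|P + 3\eta| \geq |P|$, lemma \ref{Deltalemma} gives
$$\biggl|\frac{1}{\Delta_\eta} - \frac{1}{\Delta}\biggr| \leq \frac{25\sqrt{\eta}}{|P|}, \qquad \re p_j \geq 0, \quad P \neq 0.$$
We integrate this inequality. For $\mu^3$ we use lemma \ref{masslemma}; for $\nu^3$ we use that $\|\nu\| = 1$ and that $|P| \geq 1$ on its support. The result is
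\begin{align}\label{translate}
 \int\biggl(\frac{1}{\Delta_\eta} - \frac{1}{\Delta}\biggr)d\mu^3 = O\bigl(\sqrt{\eta}\,(\log t)^3\bigr), \qquad
 \int\biggl(\frac{1}{\Delta_\eta} - \frac{1}{\Delta}\biggr)d\nu^3 = O(\sqrt{\eta}).
\end{align}

We next move the contours. By lemma \ref{Deltalemma}, the function $1/\Delta_\eta$ is analytic for $\re p_j > -\eta$ and is bounded by $2\eta^{-1/2}$ for $\re p_j \geq -\eta/2$. In each variable in turn we can therefore shift the line $\re p_j = 1/t$ to $\re p_j = -\eta/2$; the horizontal segments do not contribute, owing to the factor $1/(1+p_j^2)$. By the residue theorem, each shift replaces $\mu$ with $\nu + \rho$, where $\rho = \mu_{-\eta/2}$. Since $e^{-\eta t/2} = 1/t$, the bound (\ref{mass}) gives $\|\rho\| \leq Ct^{-1}\log t$. Each of the seven terms of $(\nu+\rho)^3$ other than $\nu^3$ contains a factor $\rho$, and so
\begin{align}\label{shift}
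 \int\frac{d\mu^3}{\Delta_\eta} = \int\frac{d(\nu+\rho)^3}{\Delta_\eta} = \int\frac{d\nu^3}{\Delta_\eta} + O\bigl(\eta^{-1/2}t^{-1}\log t\bigr).
\end{align}
The lemma follows from (\ref{translate}), (\ref{shift}), and the choice of $\eta$.
\proofend

It remains to add up the residues. By (\ref{rep}) and lemma \ref{limitlemma}, $\lambda g_{13}(t)$ equals, up to the error in (\ref{mainb}),
\begin{align}\label{residuesum}
 -2i\int\frac{d\nu^3}{\Delta} = \frac14\sum_{s_1,s_2,s_3 = \pm 1}\frac{s_1s_2s_3\,e^{i(s_1+s_2+s_3)t}}{\Delta(is_1,is_2,is_3)}.
\end{align}
Let $w = 2 + \sqrt{3} + i$. Using $k(i) = i$, $k(-i) = 1$, $k(3i) = i\sqrt{3}$, and $k(-3i) = \sqrt{3}$, we find the following values:
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
(s_1,s_2,s_3) & {+}{+}{+} & {+}{+}{-} & {+}{-}{+},\ {-}{+}{+} & {-}{-}{+} & {+}{-}{-},\ {-}{+}{-} & {-}{-}{-} \\ \hline
\Delta & iw & 4i & 2i & 2 & 2+2i & w
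\end{array}$$
Thus (\ref{residuesum}) equals
\begin{align*}
&\frac14\biggl\{\frac{e^{3it}}{iw} - \Bigl(\frac{1}{4i} + \frac{2}{2i}\Bigr)e^{it} + \Bigl(\frac12 + \frac{2}{2+2i}\Bigr)e^{-it} - \frac{e^{-3it}}{w}\biggr\}
\\
&\qquad = \frac{5i}{16}e^{it} + \frac{2-i}{8}e^{-it} - \frac{1+i}{4w}(\cos 3t - \sin 3t).
\end{align*}
Since $4/w = 1 - (2-\sqrt{3})i$, this is the trigonometric polynomial in (\ref{mainb}) with the constants (\ref{constants}). The theorem is proved.
\proofend

\begin{remark}\upshape
1. The integrability of (\ref{nls}) plays no role in the proof. The essential property of the sine-wave is that no three of its frequencies $\pm 1$ add up to zero. This keeps the residues away from $P = 0$, where the bound of lemma \ref{Deltalemma} degenerates.

2. As in \cite{LF2012}, the theorem concerns the first three coefficients of the expansion in $\epsilon$. It makes no assertion about the limit $t \to \infty$ at fixed $\epsilon$.
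\end{remark}

\appendix
\section{Solvability of (\ref{hierarchy})}\label{existenceapp}
The difference of two solutions of one of the problems (\ref{hierarchy}) in the class (\ref{class}) has constant $L^2$ norm, so it vanishes.

For existence, let $U(t) = e^{it\partial_x^2}$ be the unitary group on $L^2(0,\infty)$ associated with the Dirichlet Laplacian, whose domain is $H^2 \cap H_0^1$. We use a standard fact \cite[Chapter 4, Corollary 2.5]{P1983}: if $F \in C^1([0,\infty);L^2)$, then
$$v(t) = -i\int_0^t U(s)F(t-s)\,ds$$
belongs to the class (\ref{class}) and solves $iv_t + v_{xx} = F$ with zero initial and Dirichlet data. The formula for $v$ shows that, in $L^2$ norms,
$$\|v(t)\| \leq \int_0^t\|F(s)\|\,ds, \qquad \|v_t(t)\| \leq \|F(0)\| + \int_0^t\|F_t(s)\|\,ds.$$
Since $v_{xx} = F - iv_t$, polynomial growth of $\|F\|$ and $\|F_t\|$ implies polynomial growth of $\|v\|_{H^2}$ and $\|v_t\|$.

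The choice $F = -e^{-x}(i\cos t + \sin t)$ gives $q_1 = v + e^{-x}\sin t$. Because $H^2 \subset L^\infty$, the function $F = 2\lambda|q_1|^2q_1$ then also lies in $C^1([0,\infty);L^2)$, with polynomial bounds, and this choice gives $q_3 = v$.

\begin{thebibliography}{99}

\bibitem{BSZ2003}
J. L. Bona, S. M. Sun, and B.-Y. Zhang, Forced oscillations of a damped Korteweg-de Vries equation in a quarter plane, {\it Commun. Contemp. Math.} {\bf 5} (2003), 369--400.

\bibitem{E1969}
D. M. Eidus, The principle of limit amplitude, {\it Russian Math. Surveys} {\bf 24} (1969), no. 3, 97--167.

\bibitem{FL2012}
A. S. Fokas and J. Lenells, The unified method: I. Nonlinearizable problems on the half-line, {\it J. Phys. A} {\bf 45} (2012), 195201; arXiv:1109.4935.

\bibitem{FL2014}
A. S. Fokas and J. Lenells, Perturbative and exact results on the Neumann value for the nonlinear Schr\"odinger equation on the half-line, arXiv:1401.2508.

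\bibitem{LF2012}
J. Lenells and A. S. Fokas, The unified method: II. NLS on the half-line with $t$-periodic boundary conditions, {\it J. Phys. A} {\bf 45} (2012), 195202; arXiv:1109.4936.

\bibitem{LF2015}
J. Lenells and A. S. Fokas, The nonlinear Schr\"odinger equation with $t$-periodic data: II. Perturbative results, {\it Proc. R. Soc. A} {\bf 471} (2015), 20140926; arXiv:1412.0306.

\bibitem{MMH2023}
Y. Mao, D. Mantzavinos, and M. A. Hoefer, Long-time asymptotics and the radiation condition for linear evolution equations on the half-line with time-periodic boundary conditions, arXiv:2307.14670.

\bibitem{P1983}
A. Pazy, {\it Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{R1981}
W. J. Rugh, {\it Nonlinear System Theory: The Volterra/Wiener Approach}, Johns Hopkins University Press, Baltimore, 1981.

\end{thebibliography}

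\end{document}
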